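\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titlelabel{\thetitle. }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Maximum-Level Vertices in an Arrangement of Coinciding Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a multiset of $n$ lines in the plane, in which no line occurs more than $\mu$ times. We give a deterministic algorithm that finds all the maximum-level vertices of the arrangement of $L$ in $O(n\mu^{0.23}\log n)$ time. This improves the $O(n^{4/3}\log^3 n)$ bound of Halperin, Har-Peled, Mehlhorn, Oh and Sharir to $O(n^{1.23}\log n)$. It also extends their optimal $O(n\log n)$ bound from distinct lines to lines of bounded multiplicity.

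If no three distinct lines are concurrent, the same algorithm takes $O(n\log^2 n)$ time, whatever the multiplicities are. For distinct lines whose upper envelope has a bounded edge, we show that at most $\log_2 n+O(1)$ lines pass above a maximum-level vertex, which is tight up to the additive constant.

Finally, we show that the problem becomes 3SUM-hard when multiplicities are replaced by arbitrary positive weights.
\end{abstract}

\section{Introduction}

Let $L$ be a multiset of $n$ lines in the plane. The lines may be parallel, concurrent, or equal. A \emph{vertex} of their arrangement is a point common to two distinct lines. Its \emph{level} is the number of lines strictly below it, counted with multiplicity, and its \emph{upper level} is the number of lines strictly above it. Our goal is to report every vertex of maximum level.

Exercise~8.13 of de Berg \emph{et al.}~\cite{bcko} asks for the maximum level in $O(n\log n)$ time. Halperin, Har-Peled, Mehlhorn, Oh and Sharir~\cite{hhmos} observed that degeneracies make this difficult, because the best vertex can lie far below the upper envelope. They gave an optimal $O(n\log n)$ algorithm for distinct lines, and an $O(n^{4/3}\log^3 n)$ algorithm for lines that may coincide.

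The second algorithm is a binary search that constructs an entire level at each step, and its exponent comes from Dey's bound on the complexity of a level~\cite{dey}. A level can now be constructed deterministically in $O(n^{4/3})$ time~\cite{ccz}, and a recent preprint~\cite{oai} lowers the exponent $4/3$ for halving lines by an unspecified positive constant. Our analysis uses no bound on the complexity of general levels. The main result is the following.

\begin{theorem}\label{thm:main}
Let $L$ be a multiset of $n$ lines in the plane, each occurring at most $\mu$ times. Its arrangement has $O(n\mu^{0.23})$ vertices of maximum level, and they can be computed deterministically in $O(n\mu^{0.23}\log n)$ time.
\end{theorem}

Thus the time is always $O(n^{1.23}\log n)$, and it is $O(n\log n)$ when $\mu$ is bounded. The polynomial dependence on $\mu$ is needed in our proof only when coinciding lines and triple points occur together. (Logarithms are to base $2$.)

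\begin{theorem}\label{thm:simple}
If, in addition, no three distinct lines of $L$ are concurrent, then the same algorithm runs in $O(n\log n\log (2\mu))$ time.
\end{theorem}

We also sharpen Theorem~1.1 of~\cite{hhmos}, which gives the bound $2\log n$ in the following setting.

\begin{theorem}\label{thm:upper}
Let $L$ be a set of $n$ distinct lines whose upper envelope has a bounded edge. Then every maximum-level vertex has upper level at most $\log n+O(1)$.
\end{theorem}

The construction in Section~2.2 of~\cite{hhmos} attains $\log n-O(1)$, so this is tight up to the additive constant.

We do not obtain $O(n\log n)$ time for all multisets, so the exercise remains open in that generality. We do show that a solution is unlikely to come from treating multiplicities as arbitrary weights, since the weighted problem is 3SUM-hard (Theorem~\ref{thm:hard}).

The algorithm peels the arrangement from the top, in narrower and narrower vertical slabs. The difficulty is that one line can reappear in many slabs. To control this, we give each line a credit that depends on how many lines stay above it throughout the current slab. When a slab is split, any two lines that reappear on both sides are in a fixed order on at least one side. Hence, if many lines are duplicated, many of them lose much of their credit.

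Two ingredients come from earlier work. The fact that a bounded edge near the top has at least two edges directly below it is the doubling argument of~\cite[Lemma~2.2]{hhmos}. The observation that a line above a point of a segment is above one of its endpoints is standard in the study of levels; see, e.g., the account of the algorithm of Everett \emph{et al.}~\cite{erk} in the appendix of~\cite{hhmos}.

The paper is organized as follows. Section~\ref{sec:top} defines the search and establishes its structure. Section~\ref{sec:size} bounds its size and proves Theorem~\ref{thm:upper}. Section~\ref{sec:alg} implements it, which proves Theorems~\ref{thm:main} and~\ref{thm:simple}. Section~\ref{sec:weights} treats arbitrary weights.

\section{The top of the arrangement}\label{sec:top}

We assume that no line is vertical and that the lines are not all parallel; these cases are handled in Section~\ref{sec:alg}. Let $\Gamma$ be the set of distinct lines of $L$. The \emph{weight} $w(\ell)$ of $\ell\in\Gamma$ is its multiplicity, and $w(S)$ is the total weight of a set $S\subseteq\Gamma$. The \emph{depth} $d(p)$ of a point $p$ is the weight of the lines that pass through or above $p$. A vertex $v$ has level $n-d(v)$, so we seek the vertices of minimum depth. We write $x(p)$ for the abscissa of $p$, and say that $p$ lies \emph{over} an interval that contains $x(p)$.

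\paragraph{The search.}
We keep a global upper bound $K$ on the minimum depth, initially $n$. A \emph{call} $(J,U)$, where $J$ is an open interval and $U\subsetneq\Gamma$, performs two steps. The first call is $(\R,\emptyset)$.
\begin{enumerate}
\item Construct the upper envelope of $\Gamma\setminus U$ over $J$. We call its vertices \emph{breakpoints}. For each breakpoint $v$, find the set $P(v)$ of lines through $v$, and set $K:=\min\{K,d(v)\}$.
\item Go over the relatively open edges $e$ of this envelope. Let $\ell$ be the line of $e$, and let $J(e)$ be the projection of $e$ on the $x$-axis. If $w(U)+w(\ell)<K$, make the call $(J(e),U\cup\{\ell\})$. In this case we say that $e$ is \emph{explored}.
\end{enumerate}

By induction, over $J$ the lines of $U$ meet no other line and lie strictly above all the lines of $\Gamma\setminus U$. So every point of an edge $e$ has depth $d(e):=w(U)+w(\ell)$. For a breakpoint $v$ of this call, put $U(v)=U$ and $a(v)=w(U)$. Then $U(v)$ is the set of lines strictly above $v$, and $d(v)=a(v)+w(P(v))$.

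The recursion arranges the explored edges in a forest. If two of them have overlapping projections, then one is an ancestor of the other, and they lie on different lines.

\begin{lemma}\label{lem:correct}
Every vertex of minimum depth is a breakpoint.
\end{lemma}
\begin{proof}
Let $z$ be such a vertex, so $K\ge d(z)$ at all times. Consider a call $(J,U)$ with $x(z)\in J$ in which all the lines of $U$ are strictly above $z$. The first call is of this kind. If the call has a breakpoint at $x(z)$, then this breakpoint is $z$, since any point below it has larger depth. Otherwise $x(z)\in J(e)$ for an edge $e$. Only one line passes through each point of $e$, so $e$ is strictly above $z$. Thus $d(e)<d(z)\le K$, and $e$ is explored by a call of the same kind. The claim follows because the recursion is finite.
\end{proof}

\paragraph{Slabs.}
For the analysis, we split the interval of a call at one breakpoint at a time. Suppose that $J=(x_0,x_t)$ and that the breakpoints $v_1,\dots,v_{t-1}$ have abscissae $x_1<\dots<x_{t-1}$. Put
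\[
J(v_i)=(x_{i-1},x_t),\qquad J^-(v_i)=(x_{i-1},x_i),\qquad J^+(v_i)=(x_i,x_t).
\]
We call these intervals \emph{slabs}. Taken over all calls, they form a binary tree with root $\R$. Its internal nodes are the slabs $J(v)$, one for each breakpoint $v$, and the children of $J(v)$ are $J^-(v)$ and $J^+(v)$. The projection of every edge is a slab other than $\R$. Each finite endpoint of a slab $\sigma$ is the abscissa of a breakpoint $u$. We say that $u$ \emph{bounds} $\sigma$, and note that $\sigma\subseteq J^-(u)$ or $\sigma\subseteq J^+(u)$.

Let $H(\sigma)$ be the largest depth of an explored edge whose projection meets $\sigma$, or $0$ if there is no such edge. Every breakpoint $z$ over $\sigma$ satisfies $a(z)\le H(\sigma)$. For a breakpoint $v$, define
\[
h^\pm(v)=H(J^\pm(v))-a(v),\qquad h(v)=\max\{h^-(v),h^+(v)\},\qquad m(v)=\min\{h^-(v),h^+(v)\}.
\]
These numbers are nonnegative. An explored edge whose projection meets $J(v)$ either has depth at most $a(v)$, or is explored when $K$ is already at most $d(v)$. This gives the basic inequality
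\begin{equation}\label{eq:heavy}
H(J(v))<d(v),\qquad\text{that is,}\qquad w(P(v))\ge h(v)+1 .
\end{equation}

\begin{lemma}\label{lem:ends}
If $v$ bounds the interval $J$ of a call $(J,U)$, then the upper envelope of $\Gamma\setminus U$ passes through $v$. Consequently, the line of an edge $e$ contains the breakpoints that bound $J(e)$, and every call with a bounded interval has a breakpoint.
\end{lemma}
\begin{proof}
We have $U\supseteq U(v)$, and $w(U)<d(v)$ by \eqref{eq:heavy}. So $\Gamma\setminus U$ contains a line through $v$ and no line above $v$. This proves the first two assertions. If a call with a bounded interval had no breakpoint, its only edge and the parent of that edge would lie on two different lines through the same two points.
\end{proof}

The next lemma also holds with left and right interchanged.

\begin{lemma}\label{lem:through}
Let $v$ be a breakpoint, let $\ell\in P(v)$, and let $u$ be a breakpoint over $J^-(v)$.\\
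(a) No explored edge on $\ell$ has its projection contained in $J^-(u)$.\\
(b) If $\ell$ contains a breakpoint over $J^-(u)$, then $\ell\in P(u)$.
\end{lemma}
\begin{proof}
Let $p\in\ell$ be a point of an edge that violates (a), or a breakpoint as in (b). In both cases $\ell\notin U(u)$, so $u$ lies on or above $\ell$. A line of $P(u)$ with larger slope than $\ell$ would pass strictly above $v$. It would then belong to $U(v)$, which is impossible because it contains the vertex $u$ over $J(v)$. Hence all the lines of $P(u)\setminus\{\ell\}$ pass strictly above $p$, as do those of $U(u)$.

In case (a) we get $H(J(u))\ge d(p)\ge d(u)$. In case (b), if $\ell\notin P(u)$, we get $H(J(u))\ge a(p)\ge d(u)$. Both contradict \eqref{eq:heavy}.
\end{proof}

\begin{lemma}\label{lem:two}
A line $\ell\in P(v)$ has at most one explored edge whose projection is contained in $J^-(v)$, and at most one whose projection is contained in $J^+(v)$. If it has both, then $|P(v)|\ge3$.
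\end{lemma}
\begin{proof}
By Lemma~\ref{lem:through}(a), such an edge on the left must end at $v$. Two such edges would overlap, so there is at most one. Its depth is less than $d(v)$ by \eqref{eq:heavy}, so some line of $P(v)$ passes below it and has larger slope than $\ell$. Symmetrically, an edge on the right yields a line of $P(v)$ with smaller slope than $\ell$.
\end{proof}

\section{The size of the search}\label{sec:size}

The \emph{size} of the search is the number of explored edges plus $\sum_v|P(v)|$, where $v$ ranges over all the breakpoints. In this section we prove the following bound.

\begin{theorem}\label{thm:size}
The size of the search is $O(n\mu^{0.23})$. If no three distinct lines are concurrent, it is $O(n\log(2\mu))$.
\end{theorem}

\subsection{Strands and incidences}

Regard each line $\ell$ as $w(\ell)$ numbered \emph{copies}. An explored edge $e$ on $\ell$ then consists of $w(\ell)$ \emph{strands}, one for each copy, all with projection $J(e)$. The strand of the $i$th copy has \emph{position} $d(e)-w(\ell)+i$. A strand of $e$ in position $p$ has \emph{height} $H(J(e))-p+1$, which is at least $1$. Let $n_y$ be the number of strands of height $y$.

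\begin{lemma}\label{lem:heights}
For every $y\ge1$, at most $n_y$ breakpoints $v$ satisfy $m(v)\ge y$.
\end{lemma}
\begin{proof}
Suppose that $m(v)\ge y$, and let $e$ be an explored edge that attains $H(J^-(v))$. The strands of $e$ and of its ancestors fill the positions $1,\dots,d(e)$. The one in position $d(e)-y+1$, which exceeds $a(v)$, has its projection in $J^-(v)$ and has height $y$. Likewise, some strand of height $y$ has its projection in $J^+(v)$.

Heights strictly decrease as we go down the forest, so strands of equal height have disjoint projections. We have thus marked $n_y$ disjoint slabs. In a binary tree, the number of nodes with a marked node in each of their two subtrees is then at most $n_y$.
\end{proof}

Let $Q(v)$ be the set of lines of $P(v)$ that contain no breakpoint bounding $J(v)$. Clearly $|P(v)\setminus Q(v)|\le2$. We write $t^+=\max\{t,0\}$.

\begin{lemma}\label{lem:inc}
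We have
\[
\sum_v|Q(v)|\le n+\sum_v m(v)
\qquad\text{and}\qquad
\sum_{v:\,h(v)\ge4\mu}w(Q(v))\le n+\sum_v(m(v)-5\mu)^+ .
\]
\end{lemma}
\begin{proof}
Fix $\tau\ge0$, and call $v$ \emph{tall} if $h(v)\ge\tau$. For a slab $\sigma$, let $I(\sigma)$ be the set of lines that contain a tall breakpoint over $\sigma$ and no breakpoint bounding $\sigma$. By Lemma~\ref{lem:through}(b), $I(J(v))$ contains both $I(J^-(v))$ and $I(J^+(v))$. If $v$ is tall, it also contains $Q(v)$, which is disjoint from these two sets. Put $S(v)=I(J^-(v))\cap I(J^+(v))$. Summing over the tree of slabs gives
\[
\sum_{v\text{ tall}}w(Q(v))\le n+\sum_v w(S(v)),
\]
and the same inequality holds with cardinalities in place of weights.

Suppose that $S(v)\neq\emptyset$, and let $\ell$ be a lowest line of $S(v)$ at $x(v)$. It contains tall breakpoints $z^-$ over $J^-(v)$ and $z^+$ over $J^+(v)$. The sets $S(v)$, $P(v)$ and $U(v)$ are disjoint. Each line of $P(v)\cup (S(v)\setminus\{\ell\})$ is on or above $\ell$ at $x(v)$, so it passes strictly above $z^-$ or $z^+$. Since $a(z^\pm)+\tau\le H(J^\pm(v))$, we get
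\[
w(P(v))+w(S(v)\setminus\{\ell\})\le a(z^-)+a(z^+)-2a(v)\le h(v)+m(v)-2\tau .
\]
By \eqref{eq:heavy}, $w(S(v)\setminus\{\ell\})\le m(v)-2\tau-1$. For $\tau=0$ this gives $|S(v)|\le m(v)$. For $\tau=4\mu$ it gives $w(S(v))\le m(v)-5\mu$.
\end{proof}

The breakpoints at which $m(v)$ is much larger than $\mu$ are now easy to handle.

\begin{lemma}\label{lem:tall}
$\displaystyle\sum_{v:\,m(v)>10\mu}m(v)\le10n$.
\end{lemma}
\begin{proof}
Put $Z=\sum_v(m(v)-5\mu)^+$, and let $N$ be the number of breakpoints with $h(v)\ge4\mu$. Each of them has $w(Q(v))\ge2\mu$ by \eqref{eq:heavy}. Hence $2\mu N\le n+Z$ by Lemma~\ref{lem:inc}.

By Lemma~\ref{lem:heights}, $Z$ is at most the number of strands of height greater than $5\mu$. An edge $e$ with such a strand satisfies $H(J(e))-d(e)>4\mu$. If $e$ is bounded, then the call that explores it has a breakpoint, and its leftmost breakpoint $v$ has $J(v)=J(e)$ and $h(v)>4\mu$. So there are at most $N$ such bounded edges. Each line has at most one explored edge unbounded to the left and at most one unbounded to the right. Therefore $Z\le\mu N+2n\le(n+Z)/2+2n$, that is, $Z\le5n$. Finally, $m\le2(m-5\mu)$ for $m>10\mu$.
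\end{proof}

\subsection{The credit of a line}

A copy $c'$ \emph{precedes} a copy $c$ at $x$ if its line is strictly higher at $x$, or if the two copies belong to the same line and $c'$ has the smaller number. For a slab $\sigma$, put
\[
s_\sigma(c)=H(\sigma)-\#\{c' : c'\text{ precedes $c$ at every }x\in\sigma\}.
\]
This number cannot increase when we pass to a smaller slab. If $c$ has a strand of height $y$ on an edge $e$, then $s_{J(e)}(c)=y$. Consequently
\begin{equation}\label{eq:height}
s_\sigma(c)\ge y\ge 1\qquad\text{for every slab }\sigma\supseteq J(e).
\end{equation}

We say that $c$ is \emph{live} in $\sigma$ if it has a strand whose projection is contained in $\sigma$, and its line contains no breakpoint bounding $\sigma$. By Lemma~\ref{lem:through}(a), a copy that is live in $J^-(v)$ or in $J^+(v)$ is also live in $J(v)$. A copy is \emph{shared} at $v$ if it is live in both $J^-(v)$ and $J^+(v)$. It \emph{retires} at $v$ if it is live in $J(v)$ and its line passes through $v$; it is then live in neither child of $J(v)$.

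The following inequality is the heart of the proof.

\begin{lemma}\label{lem:share}
Let $c_1,\dots,c_q$ be the copies shared at $v$, listed from top to bottom at $x(v)$, with the copies of each line in the order of their numbers. For each $j$ there is an integer $b\ge0$ such that
\[
s_{J(v)}(c_j)\ge m(v)-b
\qquad\text{and}\qquad
s_{J^-(v)}(c_j)+s_{J^+(v)}(c_j)\le m(v)-b-j .
\]
In particular, $q\le m(v)$.
\end{lemma}
\begin{proof}
The line of a shared copy is neither in $U(v)$ nor in $P(v)$, so it passes strictly below $v$. Let $a(v)+b$ be the number of copies that precede $c_j$ throughout $J(v)$. These include the copies of the lines of $U(v)$, so $b\ge0$, and $s_{J(v)}(c_j)=h(v)-b\ge m(v)-b$.

Let $A^\pm$ be the set of copies that precede $c_j$ throughout $J^\pm(v)$. Then $|A^-\cap A^+|\ge a(v)+b$. If a line is on or above a different line at $x(v)$, then it is strictly above it on one whole side of $x(v)$. Hence $A^-\cup A^+$ contains $c_1,\dots,c_{j-1}$ and all the copies of the lines of $U(v)\cup P(v)$. It follows that
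\[
|A^-|+|A^+|\ge 2a(v)+w(P(v))+(j-1)+b .
\]
We subtract this from $H(J^-(v))+H(J^+(v))=2a(v)+h(v)+m(v)$ and apply \eqref{eq:heavy} to get the second inequality. Its left-hand side is positive by \eqref{eq:height}, which gives $q\le m(v)$.
\end{proof}

Fix $0<\eps\le1/2$, and put
\[
T=10\mu,\qquad \phi(s)=\min\{s,T\}^\eps,\qquad Y=\sum_{y\ge1}n_y\,\phi(y).
\]
The \emph{credit} of a live copy $c$ in $\sigma$ is $\phi(s_\sigma(c))$. The extra credit needed to split $J(v)$ is
\[
C(v)=\sum_{c\text{ shared at }v}\Bigl(\phi\bigl(s_{J^-(v)}(c)\bigr)+\phi\bigl(s_{J^+(v)}(c)\bigr)-\phi\bigl(s_{J(v)}(c)\bigr)\Bigr).
\]

\begin{lemma}\label{lem:cost}
Let $\kappa(\eps)=2^{1-\eps}-1-\eps+\eps\,2^{1-1/\eps}$. Then $\sum_vC(v)\le\kappa(\eps)Y+10nT^\eps$.
\end{lemma}
\begin{proof}
Each term of $C(v)$ is at most $T^\eps$, and there are at most $m(v)$ terms. By Lemma~\ref{lem:tall}, the breakpoints with $m(v)>T$ contribute at most $10nT^\eps$.

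Now let $m=m(v)\le T$. By Lemma~\ref{lem:share} and the concavity of $s^\eps$, the term of $c_j$ is at most
\[
2^{1-\eps}(m-b-j)^\eps-(m-b)^\eps\;\le\;2^{1-\eps}(m-j)^\eps-m^\eps .
\]
The last inequality holds because $2^{1-\eps}(t-j)^\eps-t^\eps$ is increasing for $t>j$. Summing over $j$, we obtain
\[
C(v)\le\int_0^m\bigl(2^{1-\eps}t^\eps-m^\eps\bigr)^+dt
=\kappa(\eps)\,\frac{m^{1+\eps}}{1+\eps}
\le\kappa(\eps)\sum_{y=1}^m\phi(y),
\]
where we used that the integrand is positive exactly for $t>2^{1-1/\eps}m$. By Lemma~\ref{lem:heights}, $\sum_v\sum_{y\le m(v)}\phi(y)\le Y$.
\end{proof}

\begin{lemma}\label{lem:balance}
Put $\beta=1$ if no three distinct lines are concurrent, and $\beta=2$ otherwise. Then
\[
\bigl(1/\beta-\kappa(\eps)\bigr)\,Y\le11nT^\eps .
\]
\end{lemma}
\begin{proof}
Let $\Psi(\sigma)$ be the total credit of the copies live in $\sigma$. Let $R(v)$ be the total credit, in $J(v)$, of the copies that retire at $v$. Credits do not increase in smaller slabs, so
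\[
R(v)+\Psi(J^-(v))+\Psi(J^+(v))\le\Psi(J(v))+C(v).
\]
Summing over the tree of slabs gives $\sum_vR(v)\le nT^\eps+\sum_vC(v)$.

Consider a strand of height $y$, belonging to a copy $c$ and an edge $e$. The copy is live in $\R$, and by Lemma~\ref{lem:ends} it is not live in $J(e)$. Walk down the tree from $\R$ to $J(e)$, and let $J(v)$ be the last slab in which $c$ is live. The only new breakpoint that bounds the next slab is $v$, so $c$ retires at $v$. We charge the strand to the pair $(c,v)$. By \eqref{eq:height}, the credit of $c$ in $J(v)$ is at least $\phi(y)$. By Lemma~\ref{lem:two}, each pair is charged at most $\beta$ times. Thus $Y\le\beta\sum_vR(v)$, and Lemma~\ref{lem:cost} completes the proof.
\end{proof}

\subsection{Upper bounds}

\paragraph{Proof of Theorem~\ref{thm:size}.}
In general, take $\eps=0.23$. Since $2^{0.77}<1.7053$ and $2^{1-1/\eps}<0.1$, we have $\kappa(\eps)<0.4983<1/2$. Lemma~\ref{lem:balance} gives $Y=O(n\mu^{0.23})$. If no three distinct lines are concurrent, take $\eps=1/\log T$. Then $T^\eps=2$ and $\kappa(\eps)\le1-\eps/2$, so $Y\le44n\log T$.

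It remains to show that the size is $O(n+Y)$. There are at most $Y$ strands, and hence at most $Y$ explored edges and $Y+1$ calls. Lemmas~\ref{lem:heights} and~\ref{lem:inc} give $\sum_v|Q(v)|\le n+Y$.

Let $v$ be a breakpoint that is not the rightmost one of its call, and let $\ell$ be the line of the envelope edge immediately to its right. The breakpoints that bound $J(v)$ lie on the same envelope, by Lemma~\ref{lem:ends}, and outside the closure of that edge. So they are not on $\ell$, and $\ell\in Q(v)$. The number of breakpoints is therefore at most $\sum_v|Q(v)|$ plus the number of calls. Since $|P(v)|\le|Q(v)|+2$, the theorem follows. \qed

\paragraph{Proof of Theorem~\ref{thm:upper}.}
Let $k_0\ge2$ be the minimum depth of a vertex. Every edge of depth less than $k_0$ that the search finds is explored. The upper envelope has a bounded edge, of depth $1$. By Lemma~\ref{lem:ends}, exploring a bounded edge of depth $j$ yields at least two bounded edges of depth $j+1$. Hence there are at least $2^{k_0-2}$ explored edges. By Theorem~\ref{thm:size} with $\mu=1$, we get $k_0\le\log n+O(1)$. A maximum-level vertex has upper level at most $k_0-2$. \qed

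\section{The algorithm}\label{sec:alg}

We work on the real RAM, and first obtain $\Gamma$ and the weights by sorting. We use the dynamic convex hull structure of Jacob and Brodal~\cite[Theorem~1]{jb}, in its dual form. It maintains a set of at most $n$ lines under insertions and deletions, in $O(\log n)$ amortized time each, and returns a highest line at a query abscissa in $O(\log n)$ time. Ties may be broken arbitrarily. During a call $(J,U)$ the structure stores $\Gamma\setminus U$. We delete the line of an edge before exploring it, and reinsert the line afterwards.

\paragraph{The first and last edges.}
We store each set $P(v)$ sorted by slope. If $v$ bounds $J$ on the left, then by Lemma~\ref{lem:ends} the first edge of the envelope lies on the line of largest slope in $P(v)\setminus U$. The lines of $P(v)\cap U$ are exactly those of larger slope, so a pointer passed down the recursion gives this line in constant time. If $J$ is unbounded on the left, we use in the same way the list of all the lines, sorted by their height near $x=-\infty$. The last edge is found symmetrically.

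\paragraph{The envelope.}
If the first and last lines are equal, the call has no breakpoint. Otherwise we apply the bisection method of Eisner and Severance~\cite{es} to them. Given two lines $g,g'$ that touch the envelope over $J$, query the abscissa of $p=g\cap g'$. If the answer passes through $p$, then $p$ is a breakpoint, and by convexity the envelope follows $g$ and $g'$ between their points of contact. Otherwise the answer $g''$ touches the envelope over $J$ and has slope strictly between those of $g$ and $g'$. We then recurse on $g,g''$ and on $g'',g'$. Breakpoints are reported from left to right, and we discard repetitions.

Each line $g''$ is found only once in the call, and passes through one of its breakpoints. So the number of queries is $O(\sum_v|P(v)|)$, summed over the breakpoints of the call.

\paragraph{The lines through a breakpoint.}
To find $P(v)$, we repeatedly query $x(v)$ and delete the answer, as long as it passes through $v$. We then reinsert the deleted lines and sort them. This takes $O(|P(v)|\log n)$ amortized time and gives $d(v)$.

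\paragraph{Vertical lines.}
As noted in~\cite{hhmos}, vertical lines contribute to no level, and only the highest vertex on each of them can be optimal. This vertex lies on the upper envelope of the other lines. The first call computes that envelope and the depths of its edges and breakpoints, so one binary search per vertical line gives the level of its highest vertex. We compare these at most $n$ candidates with the output of the search. If the nonvertical lines are all parallel, they are the only candidates.

\paragraph{Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}.}
We report the breakpoints whose depth equals the final value of $K$. By Lemma~\ref{lem:correct}, these are exactly the maximum-level vertices. The running time is $O(n\log n)$, plus $O(\log n)$ times the size of the search. The bounds on the time and on the number of vertices now follow from Theorem~\ref{thm:size}. \qed

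\section{The case of arbitrary weights}\label{sec:weights}

Our bounds charge a line according to its multiplicity. One might hope for a bound that depends only on the number of distinct lines. We show that a near-linear bound of this kind would give a near-linear algorithm for 3SUM~\cite{go}. We use the version that asks, for sets $A,B,C\subseteq\{1,\dots,R\}$ of $N$ integers each, whether $a+b=c$ for some $a\in A$, $b\in B$ and $c\in C$.

\begin{theorem}\label{thm:hard}
On the real RAM, 3SUM reduces in $O(N\log N)$ time to computing the minimum depth of a vertex in an arrangement of $4N+2$ lines with positive weights.
\end{theorem}
\begin{proof}
Take the \emph{light} lines $y=(x-2a)/(2R)$ for $a\in A$ and $y=(2b-x)/(2R)$ for $b\in B$, each of weight $1$. They meet at points with $x=a+b$ and $|y|<1$.

Let $c_1<\dots<c_N$ be the elements of $C$, and put $c_0=0$ and $c_{N+1}=2R+1$. For $i=0,\dots,N$, define
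\[
x_i=\frac{c_i+c_{i+1}}2,\qquad
\rho_i=\frac{c_{i+1}-c_i}2-\frac14,\qquad
y_i=(20R)^{N+1-i},\qquad
w_i=(2N+1)\,2^{N-i}.
\]
Note that $1/4\le\rho_i\le R$. The $i$th \emph{heavy pair} consists of the two lines $y=y_i\bigl(1\pm(x-x_i)/\rho_i\bigr)$, each of weight $w_i$. Let $\Delta_i$ be the closed wedge below both of them. Its apex is $(x_i,y_i)$.

Every point of $\Delta_i$ lies below at least one line of each earlier pair. Its depth is therefore at least $w_0+\dots+w_{i-1}+2w_i=2w_0$.

A line of a pair $j>i$ has absolute slope at most $4y_j<y_i/\rho_i$, and its height at $x_i$ is at most $13Ry_j<y_i$. Hence it crosses both lines of the $i$th pair on the boundary of $\Delta_i$. The same holds for the light lines. So every vertex on a heavy line lies in some wedge, and has depth at least $2w_0$.

Since $\rho_i/y_i<1/4$, a point with integer abscissa $x$ and $|y|<1$ lies in $\Delta_i$ exactly when $c_i<x<c_{i+1}$. Thus a vertex of two light lines avoids all the wedges exactly when its abscissa belongs to $C$. In that case only one line of each pair passes through or above it, and its depth is at most $w_0+\dots+w_N+2N=2w_0-1$. Hence the minimum depth is less than $2w_0$ if and only if the 3SUM instance has a solution.
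\end{proof}

The weights in this reduction are exponentially large, so it does not rule out an $O(n\log n)$ algorithm for multisets of $n$ lines.

\begin{thebibliography}{dBCKO08}

\bibitem[CCZ23]{ccz}
T.~M. Chan, P.~Cheng, and D.~W. Zheng.
An optimal algorithm for higher-order Voronoi diagrams in the plane: The usefulness of nondeterminism.
arXiv:2310.15363, 2023.

\bibitem[dBCKO08]{bcko}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~H. Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

\bibitem[Dey98]{dey}
T.~K. Dey.
Improved bounds for planar $k$-sets and related problems.
\emph{Discrete Comput. Geom.}, 19(3):373--382, 1998.

\bibitem[ERK96]{erk}
H.~Everett, J.-M. Robert, and M.~van Kreveld.
An optimal algorithm for the $({\le}k)$-levels, with applications to separation and transversal problems.
\emph{Int. J. Comput. Geom. Appl.}, 6(3):247--261, 1996.

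\bibitem[ES76]{es}
M.~J. Eisner and D.~G. Severance.
Mathematical techniques for efficient record segmentation in large shared databases.
\emph{J. ACM}, 23(4):619--635, 1976.

\bibitem[GO95]{go}
A.~Gajentaan and M.~H. Overmars.
On a class of $O(n^2)$ problems in computational geometry.
\emph{Comput. Geom.}, 5(3):165--185, 1995.

\bibitem[HHMOS20]{hhmos}
D.~Halperin, S.~Har-Peled, K.~Mehlhorn, E.~Oh, and M.~Sharir.
The maximum-level vertex in an arrangement of lines.
arXiv:2003.00518, 2020. Journal version in \emph{Discrete Comput. Geom.}, 67, 2022. We refer to the arXiv version.

\bibitem[JB19]{jb}
R.~Jacob and G.~S. Brodal.
Dynamic planar convex hull.
arXiv:1902.11169, 2019. Conference version in \emph{Proc. 43rd IEEE Sympos. Found. Comput. Sci.}, 2002.

\bibitem[Ope26]{oai}
OpenAI.
A power saving for planar halving lines.
Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}
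\end{document}
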